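\documentclass[abstracton,a4paper,headings=normal]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Staircases and Hamiltonian decompositions of 4-regular Cayley graphs of infinite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erde and Lehner proved an infinite version of the $4$-regular case of Alspach's conjecture: a connected $4$-regular Cayley graph of an infinite abelian group splits into two spanning double-rays provided that its finite cuts are even. Their proof is a two-parameter induction from several base cases, and it quotes the case of the square grid from earlier work.

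We give a short, self-contained proof without induction. In the two-ended case the two double-rays are a periodic staircase and its translate, and in the square grid they are a spiral and its rotation. The same constructions give the companion theorem on Hamiltonian circles, and a variant gives the theorem on decompositions into a circle and a double-ray.
\end{abstract}

\section{Introduction}

A \emph{Hamiltonian decomposition} of a finite graph is a partition of its edges into spanning cycles. Alspach \cite{A84} asked whether every connected Cayley graph of even degree of a finite abelian group has one. Bermond, Favaron and Mah\'eo \cite{BFM89} showed that this is so in degree~$4$.

In an infinite graph the part of a spanning cycle can be played by a \emph{Hamiltonian double-ray}, that is, a two-way infinite path through all vertices. By a theorem of Nash-Williams \cite{N59}, these exist in all connected Cayley graphs of finitely generated infinite abelian groups. Decompositions into Hamiltonian double-rays face a parity obstruction. Such a double-ray crosses a finite cut an odd number of times if both sides of the cut are infinite, and an even number of times otherwise. A graph which splits into two of them therefore has the following property.
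\begin{enumerate}[label=(P)]
\item\label{P} No finite cut has an odd number of edges.
\end{enumerate}
For connected $4$-regular Cayley graphs, the converse is due to Bryant, Herke, Maenhaut and Webb \cite{BHMW18} when the group is $\Z$, to Erde, Lehner and Pitz \cite{ELP20} when it is $\Z^2$, and to Erde and Lehner \cite{EL} for all infinite abelian groups. Our aim is a simple proof of this last result.

\begin{thm}[Erde and Lehner \cite{EL}]\label{t:rays}
Every connected $4$-regular Cayley graph of an infinite abelian group with property \ref{P} decomposes into two Hamiltonian double-rays.
\end{thm}

They also proved two theorems on \emph{Hamiltonian circles}, the topological analogue of spanning cycles (see Section~\ref{s:top}). We obtain these as well.

\begin{thm}[\cite{EL}]\label{t:circles}
Every connected $4$-regular Cayley graph of an infinite abelian group with property \ref{P} decomposes into two Hamiltonian circles.
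\end{thm}

\begin{thm}[\cite{EL}]\label{t:mixed}
Every connected $4$-regular Cayley graph of an infinite abelian group without property \ref{P} decomposes into a Hamiltonian double-ray and a Hamiltonian circle.
\end{thm}

The graphs in question are the square grid and its quotients $G_{k,l}$ by a translation $(k,l)$. The proof of Theorem~\ref{t:rays} in \cite{EL} passes from $G_{k,l}$ to $G_{k+2,l}$ and $G_{k,l+2}$ by rerouting the double-rays, which calls for a strengthened induction hypothesis. Two base cases are lifted from finite quotients and two further cases are given by pictures. For the grid it refers to \cite{ELP20} and to Georgakopoulos and Lehner \cite{GL18}, who switch colours in a tiling along a one-ended spanning tree.

Here we write the decomposition down. Suppose that the generators $a,b$ are subject to the relation $ka+lb=0$, where $k\ge l\ge0$. \emph{Take any $k$ signs $\varepsilon_1,\dots,\varepsilon_k$ with sum $l-2$, and repeat the steps
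\[
a,\ \varepsilon_1b,\ a,\ \varepsilon_2b,\ \dots,\ a,\ \varepsilon_kb
\]
periodically. The result is a Hamiltonian double-ray, and its translate by $b$ is its complement.} Signs with sum $l-4$ lead to Hamiltonian circles. Both facts take a few lines to check once the walk is drawn in the plane (Lemma~\ref{l:stairs}). The grid is dealt with by bending a staircase into a spiral (Lemma~\ref{l:spiral}).

Particular staircases have been used before. The double-rays of \cite{BHMW18} for the group $\Z$ are of this form, with the signs in a specific order determined by residues modulo $b-a$. So are the decompositions of $G_{4,0}$, $G_{2,2}$ and $G_{4,2}$ in \cite[Figures 5 and 6]{EL}. What we add is that only the sum of the signs matters, so that one argument covers all $k$ and $l$. Staircases whose signs all agree belong to the directed problem, which was solved by Darijani, Miraftab and Witte Morris \cite{DMW22}. Spanning $2$-regular subgraphs of the grid which turn at every vertex are known as hitomezashi patterns \cite{DK24}, and on a torus Ren and Zhang \cite{RZ23} count their non-contractible loops in terms of similar sums of signs. Spirals are a familiar way of traversing the grid, and we claim no priority for that idea. The elementary facts in Section~\ref{s:prelim} and Lemma~\ref{l:project} have counterparts in \cite{EL}; we include their proofs.

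\section{Preliminaries}\label{s:prelim}

\subsection{Ends and circles}\label{s:top}

This subsection is not needed for Theorem~\ref{t:rays}. Two rays of a connected, locally finite graph $G$ belong to the same \emph{end} if no finite cut separates a tail of one from a tail of the other. In particular, this holds if they share infinitely many vertices. Adding the ends to the $1$-complex of $G$ gives the Freudenthal compactification $|G|$, a Hausdorff space in which every ray converges to its end \cite[Chapter 8]{D17}. A \emph{Hamiltonian circle} is a homeomorphic copy of $S^1$ in $|G|$ containing all vertices, and we identify it with its set of edges.

The closure of a double-ray in $|G|$ is thus a circle if its two tails belong to the same end, and an arc joining two ends otherwise. This gives the following.

\begin{obs}\label{o:circle}
In a one-ended graph, a Hamiltonian double-ray is a Hamiltonian circle. In any graph $G$ as above, two disjoint double-rays which cover all vertices and join the same two distinct ends form a Hamiltonian circle.
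\end{obs}

\subsection{The Cayley graphs as quotients of the grid}

Cayley graphs are simple, so $\Cay(\Gamma,S)$, where $S=-S$ and $0\notin S$, has degree $|S|$. The \emph{grid} is $\Cay(\Z^2,\{(\pm1,0),(0,\pm1)\})$. Its vertex $(x,y)$ lies in \emph{column} $x$ at \emph{height} $y$.

\begin{dfn}
For integers $k\ge l\ge0$ with $k+l\ge3$, let $\pi\colon\Z^2\to\Z^2/\langle(k,l)\rangle$ be the quotient map, and let $G_{k,l}$ be the Cayley graph of the quotient with respect to $\pi(\pm1,0)$ and $\pi(0,\pm1)$.
\end{dfn}

The condition $k+l\ge3$ says that these four elements are distinct and non-zero. The vertices and edges of $G_{k,l}$ are therefore the orbits of the vertices and edges of the grid under translation by $(k,l)$.

\begin{prp}\label{p:structure}
A connected $4$-regular Cayley graph of an infinite abelian group is isomorphic to the grid or to some $G_{k,l}$. The graph $G_{k,l}$ has a cut of $k+l$ edges which separates the rays $\{\pi(0,y)\mid y\ge0\}$ and $\{\pi(0,y)\mid y<0\}$.
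\end{prp}

\begin{proof}
Let the graph be $\Cay(\Gamma,S)$. As $\Gamma$ is infinite, $S$ contains an element $a$ of infinite order. If $S=\{\pm a,s,t\}$ with involutions $s,t$, then $\Gamma=\langle s,t\rangle\oplus\langle a\rangle$. The graph is then the Cartesian product of a $4$-cycle and a double-ray, which is $G_{4,0}$. Otherwise $S=\{\pm a,\pm b\}$. The kernel of $(x,y)\mapsto xa+yb$ has infinite index in $\Z^2$, so it is generated by a single vector $(k,l)$. Negating and exchanging generators, we may assume $k\ge l\ge0$. If $k=0$ we have the grid, and if not, then $4$-regularity forces $k+l\ge3$.

Write each vertex of $G_{k,l}$ uniquely as $\pi(x,y)$ with $0\le x<k$, and divide the vertices according to whether $y\ge0$. The cross edges are the $k$ edges from $\pi(x,-1)$ to $\pi(x,0)$, and the $l$ edges from $\pi(k-1,y)$ to $\pi(k,y)=\pi(0,y-l)$ with $0\le y<l$.
\end{proof}

\section{Hamiltonian decompositions from staircases}

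For $f\colon\Z\to\Z$, let $P(f)$ be the double-ray in the grid which runs through the columns from left to right, entering column $x$ at height $f(x-1)$ and leaving it at height $f(x)$. A \emph{stack} is a sequence of double-rays $P_j=P(f_j)$, where $j\in\Z$ and $f_j<f_{j+1}$, whose vertex sets partition $\Z^2$. Given $G_{k,l}$, we say that a stack has \emph{shift} $d$ if $P_j+(k,l)=P_{j+d}$ for all~$j$.

\begin{lem}\label{l:project}
The image in $G_{k,l}$ of a stack with shift $d$ is a Hamiltonian double-ray if $|d|=1$, and a Hamiltonian circle if $|d|=2$.
\end{lem}

\begin{proof}
Each orbit of vertices has exactly one element on $P_1\cup\dots\cup P_{|d|}$. So $\pi$ maps these double-rays to $|d|$ disjoint double-rays covering all vertices of $G_{k,l}$, and every other $P_j$ has the same image as one of them. This settles the case $|d|=1$.

The double-ray $\pi(P_j)$ visits the vertices $\pi(mk,f_j(mk))=\pi(0,f_{j-md}(0))$ in order of $m\in\Z$. Hence one of its tails meets the first ray in Proposition~\ref{p:structure} infinitely often, and the other tail meets the second infinitely often. These rays belong to distinct ends, so Observation~\ref{o:circle} settles the case $|d|=2$.
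\end{proof}

The edge set of a stack with a shift is a union of orbits. So if two such stacks partition the edges of the grid, then their images partition the edges of $G_{k,l}$.

\begin{lem}\label{l:stairs}
If $k+l$ is even, then $G_{k,l}$ decomposes into two Hamiltonian double-rays, and also into two Hamiltonian circles.
\end{lem}

\begin{proof}
Let $d\in\{1,2\}$ and $s=l-2d$. Since $k+l\ge4$ and $l\le k$, we have $|s|\le k$. As also $s\equiv k \pmod 2$, we can write $s$ as a sum of $k$ terms $\pm1$. Repeating these periodically as increments gives a function $g\colon\Z\to\Z$ with
\begin{equation}\label{e:g}
|g(x)-g(x-1)|=1\quad\text{and}\quad g(x+k)=g(x)+s\qquad\text{for all }x.
\end{equation}
Consider the \emph{staircase} $P(g)$ and its vertical translates $T_j=P(g)+(0,j)$; see Figure~\ref{f:both}.

The staircase has exactly one edge in each column and exactly one edge between any two adjacent columns, so the $T_j$ partition the edges of the grid. It meets each column in two consecutive vertices, so both $(T_{2j})_{j\in\Z}$ and $(T_{2j+1})_{j\in\Z}$ are stacks. It is invariant under translation by $(k,l-2d)$, so $T_j+(k,l)=T_{j+2d}$. Thus both stacks have shift $d$, and Lemma~\ref{l:project} applies.
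\end{proof}

\begin{figure}[ht!]
\centering
\begin{minipage}{.48\textwidth}
\centering
\begin{tikzpicture}[scale=.55]
\clip (-1.5,-2.5) rectangle (7.5,6.5);
\def\stair{(-2,0)--(-1,0)--(-1,1)--(0,1)--(0,0)--(1,0)--(1,1)--(2,1)--(2,2)--(3,2)--(3,1)--(4,1)--(4,2)--(5,2)--(5,1)--(6,1)--(6,2)--(7,2)--(7,3)--(8,3)}
\foreach \j in {-5,-3,-1,1,3,5,7}
  {\draw[blue,rounded corners=2pt,shift={(0,\j)}] \stair;}
\foreach \j in {-6,-4,-2,0,2,4,6}
  {\draw[red,ultra thick,rounded corners=2pt,shift={(0,\j)}] \stair;}
\fill (0,0) circle (.18);
\fill (5,3) circle (.18);
\end{tikzpicture}
\end{minipage}
\begin{minipage}{.48\textwidth}
\centering
\begin{tikzpicture}[scale=.55]
\def\arm{(0,0)--(0,1)--(-1,1)--(-1,0)--(-2,0)--(-2,-1)--(-1,-1)--(-1,-2)--(0,-2)--(0,-3)--(1,-3)--(1,-2)--(2,-2)--(2,-1)--(3,-1)--(3,0)--(4,0)--(4,1)--(3,1)--(3,2)--(2,2)--(2,3)--(1,3)--(1,4)--(0,4)--(0,5)}
\foreach \w in {90,270}
  {\draw[blue,rounded corners=2pt,rotate=\w] \arm;}
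\foreach \w in {0,180}
  {\draw[red,ultra thick,rounded corners=2pt,rotate=\w] \arm;}
\fill (0,0) circle (.18);
\end{tikzpicture}
\end{minipage}
\caption{Left: the staircases for $G_{5,3}$ with $d=1$ and signs $+,+,-,+,-$. The two dots have the same image under $\pi$. Right: the double-ray $R\cup(-R)$ (thick) and its complement in the grid (thin).}\label{f:both}
\end{figure}

\begin{lem}\label{l:spiral}
The grid decomposes into two Hamiltonian double-rays.
\end{lem}

\begin{proof}
Identify $(x,y)$ with $x+yi\in\mathbb C$, and let $L_n$ be the set of vertices with $|x|+|y|=n$. For $n\ge0$, let $Q_n$ be the path from $n$ to $(n+1)i$ whose $2n+1$ steps go alternately up and left. It consists of all edges between $L_n$ and $L_{n+1}$ in the closed first quadrant, except for the one on the real axis. Hence the paths $i^jQ_n$ with $0\le j\le3$ and $n\ge0$ partition the edges of the grid.

The path $i^nQ_n$ ends where $i^{n+1}Q_{n+1}$ begins, so $Q_0,\,iQ_1,\,i^2Q_2,\dots$ combine to a walk $R$ starting at $0$. Its four rotations $\pm R$, $\pm iR$ partition the edges of the grid. The walk never returns to $0$. For $n\ge1$ it meets $L_n$ only along $i^{n-1}Q_{n-1}$ and $i^nQ_n$, where it visits, once each, exactly those vertices of $L_n$ which have an argument in the half-open interval
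\[
\bigl((n-1)\cdot90^\circ,\ (n+1)\cdot90^\circ\bigr].
\]
So $R$ is a ray which contains exactly one of $v$ and $-v$ for every vertex $v\neq0$. Therefore $R\cup(-R)$ is a Hamiltonian double-ray, and so is its complement $iR\cup(-iR)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:rays} and~\ref{t:circles}]
By Proposition~\ref{p:structure} and \ref{P}, the graph is either some $G_{k,l}$ with $k+l$ even, or the grid. In the first case apply Lemma~\ref{l:stairs}. In the second apply Lemma~\ref{l:spiral}; as the grid is one-ended, the two double-rays are also Hamiltonian circles.
\end{proof}

It remains to prove Theorem~\ref{t:mixed}, for which we need two stacks with different shifts. In Lemma~\ref{l:stairs} the stacks came from the partition of $\Z$ into even and odd numbers. Other periodic partitions can be used too. For monotone $g$, the following is essentially the construction in \cite[Lemma 12]{EL}.

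\begin{lem}\label{l:uneven}
Let $p,q$ be positive integers such that $s=p+q-l$ is a sum of $k$ terms $\pm1$. Then the edges of the grid can be partitioned into two stacks with shifts $l-q$ and $l-p$.
\end{lem}

\begin{proof}
Choose $g$ as in \eqref{e:g}. Let $A\subseteq\Z$ be a union of $p$ residue classes modulo $p+q$, and list it in increasing order as $(a_j)_{j\in\Z}$, so that $a_{j+p}=a_j+p+q$. Put
\[
f_j(x)=a_{j+g(x)}-g(x).
\]
Fix $x$ and write $\{g(x-1),g(x)\}=\{t,t+1\}$. Then $P(f_j)$ contains $(x,y)$ if and only if $a_{j+t}\le y+t<a_{j+t+1}$, so the $P(f_j)$ form a stack. Its shift is $l-q$, because
\[
f_{j+l-q}(x+k)=a_{j+g(x)+p}-g(x)-s=f_j(x)+l.
\]
The stack contains the edge from $(x,y)$ to $(x,y+1)$ if and only if $y+t+1\notin A$, and the edge from $(x,y)$ to $(x+1,y)$ if and only if $y+g(x)\in A$. Hence the same construction with $\Z\setminus A$ in place of $A$ gives a stack with shift $l-p$ which consists of exactly the remaining edges.
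\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mixed}]
The graphs in Lemmas~\ref{l:stairs} and~\ref{l:spiral} split into two Hamiltonian double-rays, so they satisfy \ref{P}. Our graph is therefore some $G_{k,l}$ with $k-l$ odd. If $k\ge l+3$, take $(p,q)=(l+1,l+2)$, so that $s=l+3$. If $k=l+1$ and $l\ge2$, take $(p,q)=(l-1,l+2)$, so that $s=k$. In both cases Lemma~\ref{l:uneven} gives stacks with shifts $-2$ and $\pm1$, and we conclude by Lemma~\ref{l:project}. The only graph left is $G_{2,1}\simeq\Cay(\Z,\{\pm1,\pm2\})$. There the edges of length $1$ form a Hamiltonian double-ray, and those of length $2$ form a Hamiltonian circle by Observation~\ref{o:circle}.
\end{proof}

\section{Alspach's conjecture in higher degrees}

Theorems~\ref{t:rays}--\ref{t:mixed} led Erde and Lehner to the following infinite form of Alspach's conjecture.

\begin{con}[\cite{EL}]
Let $G$ be a connected $2r$-regular Cayley graph of an infinite abelian group, and let $0\le m\le r$. If the size of every finite cut with two infinite sides has the parity of $m$, then $G$ decomposes into $m$ Hamiltonian double-rays and $r-m$ Hamiltonian circles.
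\end{con}

Our argument does not settle any case with $r\ge3$. It relies on the fact that, with two generators $a$ and $b$, the cosets of $\langle b\rangle$ are arranged in a cycle, so that one period of the staircase passes through each of them just once. With more generators, one period of a walk whose translates by $\langle b\rangle$ partition the edges has to pass through each coset several times, and the heights of these passages would have to be coordinated.

\end{document}
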